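\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Hess}{Hess}
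\DeclareMathOperator*{\Res}{Res}

\title{Dubrovin duality and mirror symmetry for star-shaped root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brini, Ma and Strachan proved that the equivariant quantum cohomology of an ADE resolution is the Dubrovin dual of a conformal Frobenius manifold, and that it has a one-dimensional Landau--Ginzburg mirror. We extend both statements to every star-shaped Kac--Moody root system, whether finite, affine or indefinite. The dual of the quantum cohomology of any orbifold projective line is the equivariant quantum cohomology of the minimal resolution of its cotangent bundle. The dual prepotential is a convergent sum of trilogarithms over the positive roots, weighted by Euler characteristics of character varieties. No other simply-laced diagram carries a Dubrovin-dual prepotential of this form.
\end{abstract}

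\maketitle

\section{Introduction}

Let $r\geq 1$ and let $\ba=(a_1,\dots,a_r)$ be a tuple of positive integers. We write $\Gamma_\ba$ for the star-shaped graph with a marked centre and $r$ legs, the $i$-th of which has $a_i-1$ vertices. Its Kac--Moody root system $\RR$ has rank $l=1+\sum_i(a_i-1)$. The sign of
\[
\chi=2-\sum_{i=1}^r\Big(1-\frac1{a_i}\Big)
\]
separates three regimes. For $\chi>0$ the root system is finite, and the marked graphs $\Gamma_\ba$ are exactly the marked ADE pairs of \cite{BMS}. For $\chi=0$ it is affine, of type $\widetilde{\mathrm D}_4$, $\widetilde{\mathrm E}_6$, $\widetilde{\mathrm E}_7$ or $\widetilde{\mathrm E}_8$. For $\chi<0$ it is indefinite. We attach three objects to $\ba$.

\begin{itemize}
\item Let $\cC$ be a projective line with orbifold points of orders $a_1,\dots,a_r$. Its quantum cohomology
\[
\cM_{\rm orb}=\mathrm{QH}(\cC)
\]
is a conformal Frobenius manifold of charge one. For $\chi>0$ it is isomorphic \cite{MT,Rossi} to the Dubrovin--Zhang manifold $\cM_{\rm AW}$ of the extended affine Weyl group \cite{DZ}.
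\item Let $Z$ be the minimal resolution of the coarse space of $T^*\cC$, with $\mathsf T=\bbC^\times$ scaling the cotangent fibres. Its compact invariant curves are $(-2)$-curves with dual graph $\Gamma_\ba$. We set
\[
\cM_{\rm GW}=\mathrm{QH}_{\mathsf T}(Z).
\]
For $\chi>0$, the surface $Z$ is the resolved du~Val singularity of type $\RR$.
\item From the Euler characteristics of the character varieties of the $r$-punctured sphere we build a logarithmic superpotential in one variable, with one branch for each leg. We denote by $\cM^\flat_{\rm LG}$ the metric and product given by its Landau--Ginzburg residues.
\end{itemize}

\subsection{Dubrovin duality in finite type}
Dubrovin \cite{Dub} associates to a conformal Frobenius manifold $\cM$ an ``almost dual'' $\cM^\flat$, by dividing the metric and the product by the Euler field. For $\chi>0$, Brini, Ma and Strachan \cite{BMS} proved that $\cM_{\rm AW}^\flat\simeq\cM_{\rm GW}$. By \cite{BvG}, this is equivalent to a mirror theorem for $Z$ in terms of relativistic Toda curves. Their proof compares the dual product with the formula of Bryan and Gholampour \cite{BG}, by residues in types A and D and by computer in type E. Ma \cite{Ma} has since treated the foldings of types BCFG. Integral and higher-genus refinements in type D are due to Brini--Ma \cite{BM} and Fang--Lan \cite{FL}. All of these results concern finite root systems.

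\subsection{Main results}
We remove the hypothesis $\chi>0$, and show that the resulting class of simply-laced diagrams cannot be enlarged. A positive root $\beta$ which is not supported on a leg determines a generic character variety $X_\beta$ of the $r$-punctured sphere. Let $\sfm_\beta$ be its Euler characteristic, and put $\sfm_\beta=1$ for the remaining positive roots. Then $\sfm_\beta=1$ for every real root.

\begin{thm*}[= Theorems~\ref{thm:prep}--\ref{thm:conv}]
For every $\ba$ we have
\[
\cM_{\rm orb}^\flat\;\simeq\;\cM_{\rm GW}\;\simeq\;\cM_{\rm LG}^\flat .
\]
The common prepotential is the convergent series
\begin{equation}\label{eq:main}
F_{\rm GW}=\frac16\int_Z x^3+\sum_{\beta\in\RR^+}\sfm_\beta\,\Li_3(Q^\beta).
\end{equation}
Conversely, a simply-laced diagram which carries a Dubrovin-dual prepotential of this form is star-shaped.
\end{thm*}

The proof treats all types at once and needs no machine computation. Its main point is that the WDVV equations determine \eqref{eq:main} from the contributions of the legs and of the multiples of the central root. On the dual side the legs give a type~A calculation, and the flatness of the unit of $\cM_{\rm orb}$ forces the multiple cover formula for the central root.

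For $r=3$ and $\chi\leq0$, the manifold $\cM_{\rm orb}$ is Saito's Frobenius manifold of a simple elliptic or cusp singularity, for a suitable primitive form \cite{SaT,KS,ShT}. For $\ba=(2,2,2,2)$ it is that of the elliptic Weyl group of type $\mathrm D_4^{(1,1)}$ \cite{SaT}. The theorem therefore computes the duals of all of these. In the affine cases the answer is a sum of elliptic trilogarithms (Example~\ref{ex:affine}), the form that Strachan conjectured for Jacobi group orbit spaces \cite{Str}.

Several ideas used here have precedents. Iritani, Mann and Mignon \cite{IMM} related the second structure connection of the small quantum cohomology of a manifold to the quantum cohomology of its canonical bundle. The link between curve counts on local orbifold curves and character varieties was proposed by Chuang, Diaconescu, Donagi and Pantev \cite{CDDP}. Our degeneration to Hurwitz numbers is modelled on \cite{BP,Rossi}. A WDVV reconstruction theorem for $\cM_{\rm orb}$ itself is in \cite{IST}. The mirror theorem uses the restriction of WDVV solutions to intersections of mirrors, due to Feigin and Veselov \cite{FV}, to produce a solution of the open WDVV equations; see \cite{PS} for these equations in the setting of Dubrovin duality.

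One limitation should be stated. The Toda curves of \cite{BMS} are algebraic, whereas our superpotential is given branch by branch as a formal series. We do not glue the branches into a global curve.

\subsection{Organisation of the paper}
Section~\ref{sec:setup} recalls Dubrovin's duality and describes the three structures attached to $\ba$. In Section~\ref{sec:main} we state the four parts of the theorem precisely. We compute the prepotential in Section~\ref{sec:prep} and derive the WDVV recursion in Section~\ref{sec:res}. The duality, the mirror theorem and the converse are proved in Sections~\ref{sec:dual}, \ref{sec:LG} and~\ref{sec:conv}.

\section{Setup}\label{sec:setup}

\subsection{Generalities on Frobenius manifolds}
A Frobenius manifold carries a flat metric $\eta$, with Levi-Civita connection $\nabla$, and a commutative associative product $\circ$ with flat unit $e$. In flat coordinates, $\eta(X\circ Y,V)$ is the third derivative of a prepotential. The manifold is \emph{conformal of charge one} if it has an Euler field $E$ with $\nabla\nabla E=0$, $\mathcal L_E\circ=\circ$ and $\mathcal L_E\eta=\eta$. In that case $[E,e]=-e$. Where $E$ is invertible, put
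\[
g(X,Y)=\eta(E^{-1}\circ X,Y),\qquad X\star Y=E^{-1}\circ X\circ Y .
\]
By \cite{Dub}, these define a Frobenius manifold $\cM^\flat$ with flat unit $E$, whose Levi-Civita connection is
\begin{equation}\label{eq:LC}
\nabla^\flat_XY=\nabla_XY-\nabla_{X\star Y}E .
\end{equation}
The pairs $(\eta,\circ)$ and $(g,\star)$ induce the same product on one-forms, which we denote by a dot. This product and $E$ determine $\cM^\flat$, because
\begin{equation}\label{eq:ginv}
g^{-1}(\omega,\omega')=(\omega\cdot\omega')(E).
\end{equation}

The original unit leaves the following trace on the dual.

\begin{lem}\label{lem:unit}
For $\nabla^\flat$-flat vector fields $X$ and $Y$,
\begin{align}
g(\nabla^\flat_Xe,Y)+g(X,\nabla^\flat_Ye)&=-g(e,X\star Y),\label{eq:K}\\
\nabla^\flat_X\nabla^\flat_Ye&=-\nabla^\flat_{X\star Y}e.\label{eq:Q}
\end{align}
\end{lem}

\begin{proof}
Put $X'=E^{-1}\circ X$ and $Y'=E^{-1}\circ Y$. By \eqref{eq:LC} we have $\nabla^\flat_Xe=-\nabla_{X'}E$. The left side of \eqref{eq:K} is therefore $-(\mathcal L_E\eta)(X',Y')=-\eta(X',Y')$, which is the right side.

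Let $x$ be a flat coordinate of $g$, and let $\Hess$ be the Hessian for $\nabla$. By \eqref{eq:LC}, $\Hess x\,(X,Y)$ depends only on $X\circ Y$. The flow of $e$ preserves $\nabla$ and $\circ$, so the same holds for $\phi=e(x)$. Hence
\[
XY\phi=\Hess\phi\,(X\star Y,E)+(\nabla_{X\star Y}E)\phi=(X\star Y)(E\phi).
\]
Since $E(x)$ is constant, $E\phi=[E,e]x=-\phi$. This proves \eqref{eq:Q}.
\end{proof}

These identities are algebraic consequences of the axioms, so they also hold when the prepotential is a formal series in a Novikov variable.

\subsection{Frobenius manifolds of type \texorpdfstring{$\ba$}{a}}

\subsubsection{Roots and character varieties}
The vertices $v$ of $\Gamma_\ba$ are the centre $0$ and the pairs $(i,j)$ with $1\leq j<a_i$. We read $(i,0)$ as $0$. Let $\alpha_v$ be the simple roots, $C_{vw}=\langle\alpha_v,\alpha_w\rangle$ the Cartan matrix, and $\Lambda$ the root lattice. Let $\Lambda^+$ be the set of non-zero sums of simple roots. For $\beta=\sum_v n_v\alpha_v$ put $Q^\beta=\prod_vQ_v^{n_v}$, and for $1\leq j\leq a_i$ put
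\[
\mu_{ij}=n_{i,j-1}-n_{ij}\quad(n_{i,a_i}=0),\qquad z_{ij}=Q_{i1}\cdots Q_{i,j-1}.
\]
Then $Q^\beta=Q_0^{n_0}\prod_{i,j}z_{ij}^{\mu_{ij}}$.

Suppose that $n_0\geq1$ and all $\mu_{ij}\geq0$; this holds for every positive root not supported on a leg. Choose a generic tuple of semisimple conjugacy classes $\mathsf C_i\subset\mathrm{GL}_{n_0}(\bbC)$, in the sense of \cite{HLRV}, with eigenvalue multiplicities $\mu_{i1},\dots,\mu_{ia_i}$. Set
\[
X_\beta=\{(A_i)\in\mathsf C_1\times\dots\times\mathsf C_r:\ A_1\cdots A_r=1\}/\mathrm{PGL}_{n_0}(\bbC).
\]
This variety is non-empty exactly when $\beta$ is a root, and it is a point when $\beta$ is a real root \cite{CB,CBS}.

Let $\bz_i=(z_{i1},\dots,z_{ia_i})$ and $\bu=(\re^{-u/2},\re^{-3u/2},\dots)$. The power sums of $\bu$ are $p_k(\bu)=1/(2\sinh(ku/2))$. With $s_\sigma$ the Schur function of a partition $\sigma$, define
\begin{equation}\label{eq:Omega}
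\Omega=\sum_\sigma Q_0^{|\sigma|}\,s_\sigma(\bu)^{2-r}\prod_{i=1}^rs_\sigma(\bz_i\bu).
\end{equation}
Hausel, Letellier and Rodriguez-Villegas \cite[Thm.~1.2.3]{HLRV} computed the $E$-polynomials $\mathsf E(X_\beta;\cdot)$. In genus zero their theorem reads
\[
\log\Omega=\sum_{k\geq1}\sum_{\beta}\frac{\re^{ku\dim X_\beta/2}\,\mathsf E(X_\beta;\re^{-ku})}{k\,(2\sinh(ku/2))^2}\,Q^{k\beta}.
\]
Since $\mathsf E(X_\beta;1)=\sfm_\beta$, the coefficient $\Phi$ of $u^{-2}$ in $\log\Omega$ is
\begin{equation}\label{eq:Phi}
\Phi=\sum_{\beta\in\RR^+,\ n_0\geq1}\sfm_\beta\Li_3(Q^\beta).
\end{equation}
Formula \eqref{eq:Omega} also presents the coefficient of $Q_0^n$ in $\Phi$ as a polynomial in the power sums $p_{ik}=p_k(\bz_i)$. It has weighted degree $n$ for each $i$, and it does not depend on the integers $a_i$. Derivatives $\de\Phi/\de p_{ik}$ refer to this presentation.

\subsubsection{Quantum cohomology of orbifold lines}
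Let $t_0$, $t_{ij}$ and $t_\infty$ be the coordinates along the unit, the twisted sector of age $j/a_i$ at the $i$-th point, and the point class $P$. Put $q=\re^{t_\infty}$, $d_0=1$ and $d_{ij}=1-j/a_i$. Then $e=\de_{t_0}$ and $E=\sum_vd_vt_v\de_{t_v}+\chi\de_{t_\infty}$. The prepotential has the form
\begin{equation}\label{eq:Forb}
F_{\rm orb}=\tfrac12t_0^2t_\infty+\sum_{i=1}^rF^{(a_i)}(t_0,t_{i1},\dots,t_{i,a_i-1})+\sum_{n\geq1}q^nF_n .
\end{equation}
The polynomial $F^{(a)}$ counts constant maps to an orbifold point, so it depends only on $a$. The $F_n$ are polynomials in the $t_{ij}$, by homogeneity. The coefficient of $\prod_{a_i>1}t_{i1}$ in $F_1$ is $1$, the contribution of the identity map.

For $\ba=(a)$ we use the theorem of Milanov and Tseng \cite{MT}. It identifies $\cM_{\rm orb}$ with the space of Laurent polynomials $\lambda=\sum_{j=0}^ac_j\xi^j+q/\xi$ with $c_a=1$. The product is that of $\bbC[\xi^{\pm1}]/(\de_\xi\lambda)$ under $X\mapsto X\lambda$, and
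\begin{equation}\label{eq:MT}
\eta(X,Y)=\sum_{\de_\xi\lambda=0}\Res\frac{X\lambda\;Y\lambda}{\xi\de_\xi\lambda}\frac{\rd\xi}{\xi}.
\end{equation}
Here $c_0=t_0$, and for $0<j<a$ the difference $c_j-t_j$ is a polynomial in $t_{j+1},\dots,t_{a-1}$ of degree $1-j/a$. For general $\ba$ we define $c_{ij}$ by the same formulas on each leg, and set
\[
\lambda_i(\xi)=\sum_{j=0}^{a_i}c_{ij}\xi^j .
\]

\subsubsection{Quantum cohomology of the resolutions}
The surface $Z$ maps to $\bbP^1$. Let $D_0$ be the strict transform of the zero section, and let $\sff$ be the class of a fibre. Near the $i$-th special fibre, $Z$ is the toric resolution of an $\mathrm A_{a_i-1}$ singularity. That fibre is $\sum_{j=1}^{a_i}jD_{ij}$, where $D_0,D_{i1},\dots,D_{ia_i}$ is a chain and only $D_{ia_i}$ is non-compact. The fixed locus consists of $D_0$ and the points $o_{ij}=D_{ij}\cap D_{i,j+1}$ with $1\leq j<a_i$.

We set the weight of the cotangent fibres equal to $1$; it can be restored by homogeneity. The equivariant cohomology then becomes the $(l+1)$-dimensional algebra $H=H^*(Z^{\mathsf T})$, with product $\cup$, unit $\one$ and localised Poincar\'e pairing $g$. The non-zero restrictions of the divisors to the fixed components are
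\[
D_0|_{D_0}=1-2\,\mathrm{pt},\qquad D_{i1}|_{D_0}=\sff|_{D_0}=\mathrm{pt},\qquad D_{ij}|_{o_{ij}}=j+1,\qquad D_{i,j+1}|_{o_{ij}}=-j .
\]
For the classes $\Delta_{ij}=\sum_{m\geq j}D_{im}$ they give
\begin{equation}\label{eq:cup}
\sum_j\Delta_{ij}=\sff,\quad\ \sff\cup\Delta_{ij}=0,\quad\ \Delta_{ij}\cup\Delta_{im}=\Delta_{im}\ (j<m),\quad\ \Delta_{ij}\cup\Delta_{i'm}=0\ (i\neq i').
\end{equation}
We have $g(D_v,D_w)=-C_{vw}$, $g(D_v,\sff)=\delta_{v0}$ and $g(\sff,\sff)=0$, so the $D_v$ and $\sff$ form a basis. From $g(\one,D_v)=0$ and $g(\one,\sff)=1$ we get
\begin{equation}\label{eq:one}
\one=\sum_vd_vD_v+\chi\sff .
\end{equation}
Write $x=\sum_vx_vD_v+x_\infty\sff$, put $x_{i,a_i}=0$, and define
\[
Q_v=\exp\Big(\delta_{v0}x_\infty-\sum_wC_{vw}x_w\Big),\qquad \xi_{ij}=\re^{x_{i,j-1}-x_{ij}}\quad(1\leq j\leq a_i).
\]
Thus $Q_{ij}=\xi_{ij}/\xi_{i,j+1}$. The classes $\one$, $\sff$ and $\Delta_{ij}$ are $g$-dual to the forms $\rd x_\infty$, $\rd x_0$ and $\rd\log\xi_{ij}$.

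We identify $\beta\in\Lambda$ with the curve class $\beta^\vee=\sum_vn_vD_v$, and with the linear form $g(\beta^\vee,\cdot)=\rd\log Q^\beta$. Then $g^{-1}(\beta,\beta')=-\langle\beta,\beta'\rangle$, and
\begin{equation}\label{eq:beta}
\beta(\one)=0,\quad \beta(\sff)=n_0,\quad \beta(\Delta_{ij})=\mu_{ij},\qquad
\beta^\vee=n_0\big(\one+(r-2)\sff\big)-\sum_{i,j}\mu_{ij}\Delta_{ij}.
\end{equation}

Fixed stable maps have image in $\bigcup_vD_v$. So virtual localisation \cite{GP} defines unpointed genus zero invariants $N_\beta$, and $\cM_{\rm GW}$ has prepotential
\[
F_{\rm GW}=\frac16\int_Zx^3+\sum_{\beta\in\Lambda^+}N_\beta Q^\beta .
\]
The invariants with $n_0=0$ are those of type~A resolutions \cite{BG,Mau}. They equal $1/k^3$ on $k$ times a root, and vanish otherwise.

\subsubsection{Landau--Ginzburg superpotentials}\label{sec:W}
For each leg we define
\begin{equation}\label{eq:W}
W_i(z)=x_0+\sum_{j=1}^{a_i}\log\Big(1-\frac{z_{ij}}z\Big)-\sum_{k\geq1}k^2z^k\frac{\de\Phi}{\de p_{ik}} .
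\end{equation}
Over $\bbC[[Q_0^{1/2},Q_{ij}]]$, Hensel's lemma gives two kinds of non-degenerate critical points.
\begin{itemize}
\item Fix $1\leq j<a_i$ and put $z=z_{i,j+1}/\zeta$. Up to terms independent of $\zeta$, we have $W_i=j\log\zeta+\log(1-\zeta)+O(Q)$. This gives one critical point, with $\zeta=j/(j+1)+O(Q)$.
\item Put $z=Q_0^{-1/2}\zeta$. Then $Q_0^{-1/2}z\de_zW_i$ reduces to $\zeta^{-1}-\zeta$ modulo the maximal ideal, which gives two critical points. When all $Q_{ij}$ vanish, Cauchy's identity applied to \eqref{eq:Omega} shows that $\re^{W_i}=\re^{x_0}(1-1/z)(1-Q_0z)$.
\end{itemize}
Let $\mathrm{Crit}$ consist of the points of the first kind on all legs, and the two points of the second kind on any one leg. It has $l+1$ elements. Writing $W$ for the branch to which $p$ belongs, we define $\cM^\flat_{\rm LG}$ by
\begin{equation}\label{eq:LG}
g_{\rm LG}(X,Y)=\sum_{p\in\mathrm{Crit}}\Res_p\frac{XW\,YW}{z\de_zW}\frac{\rd z}z,\qquad
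c_{\rm LG}(X,Y,V)=\sum_{p\in\mathrm{Crit}}\Res_p\frac{XW\,YW\,VW}{z\de_zW}\frac{\rd z}z .
\end{equation}

\section{Dubrovin duality and mirror symmetry}\label{sec:main}

The first three theorems hold for every $\ba$.

\begin{thm}[The prepotential]\label{thm:prep}
The prepotential $F_{\rm GW}$ is given by \eqref{eq:main}. It converges when the $Q_v$ are small.
\end{thm}

\begin{thm}[Dubrovin duality]\label{thm:dual}
There is a change of variables of the form
\[
t_\infty=x_\infty,\qquad \lambda_i(\xi)=\prod_{j=1}^{a_i}(\xi+\xi_{ij})+O(q),
\]
which identifies $\cM_{\rm orb}^\flat$ with $\cM_{\rm GW}$. The change of variables and both structures converge on an open set adjacent to $Q=0$.
\end{thm}

\begin{thm}[Mirror symmetry]\label{thm:LG}
The tensors \eqref{eq:LG} are the metric and the three-point function of $\cM_{\rm GW}$.
\end{thm}

For the converse, let $\Gamma$ be any finite simple graph with $l\geq1$ vertices and Cartan matrix $C$. Let $(H,\cup,g,\one)$ be any Frobenius algebra of dimension $l+1$. Let $\{\alpha_v\}$ be a basis of the annihilator of $\one$ with $g^{-1}(\alpha_v,\alpha_w)=-C_{vw}$. A \emph{prepotential of type $\Gamma$} is a solution of the WDVV equations of the form
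\begin{equation}\label{eq:general}
F=\tfrac16\,g(x\cup x,x)+\sum_\beta N_\beta Q^\beta,\qquad Q^\beta=\re^{\beta(x)},
\end{equation}
with $\beta\in\Lambda^+$ and all $N_{\alpha_v}\neq0$, which converges on a polydisc around $Q=0$.

\begin{thm}[Converse]\label{thm:conv}
Suppose that a prepotential of type $\Gamma$ is, on an open set over its polydisc, the Dubrovin dual of a conformal Frobenius manifold of charge one. Then $\Gamma$ is star-shaped.
\end{thm}

\subsection{The Gromov--Witten prepotential}\label{sec:prep}
We prove formula \eqref{eq:main} here, and its convergence in Section~\ref{sec:res}. The terms with $n_0=0$ are known. By \eqref{eq:Phi}, it remains to show that $\sum_{n_0\geq1}N_\beta Q^\beta=\Phi$.

For an integer $b$, let $Z_b$ be the minimal resolution of the coarse space of the line bundle $T^*\cC\otimes\cO_{\bbP^1}(2-b)$. Let $N_\beta(b)$ be its unpointed genus zero invariants. Thus $Z_2=Z$.

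\begin{lem}\label{lem:poly}
$N_\beta(b)$ is a polynomial in $b$.
\end{lem}

\begin{proof}
The surfaces $Z_b$ are equivariantly isomorphic away from one ordinary fibre $S$. Near $S$, a fixed stable map factors through $D_0$. Hence the fixed loci and their virtual classes do not depend on $b$. Let $\pi$ and $f$ be the universal curve and map. In $K$-theory, the virtual normal bundle for $Z_b$ differs from that for $Z$ by $(2-b)$ times the class $R\pi_*f^*\cO_S$, placed in weight one. The inverse Euler class is therefore multiplied by $c(R\pi_*f^*\cO_S)^{b-2}$, which is polynomial in $b$.
\end{proof}

For $b\geq r$, extend $\ba$ by $a_i=1$ for $r<i\leq b$. Let $\mathrm{Hur}(\nu^1,\dots,\nu^b)$ be the automorphism-weighted number of connected genus zero covers of $\bbP^1$ with profiles $\nu^i$ over $b$ given points and no other branching.

\begin{lem}\label{lem:hur}
For $b\geq r$,
\[
\sum_{n_0\geq1}N_\beta(b)Q^\beta=\sum_{n\geq1}Q_0^n\sum_{\nu^1,\dots,\nu^b\vdash n}\mathrm{Hur}(\nu^1,\dots,\nu^b)\prod_{i=1}^b\prod_{k\in\nu^i}\frac{p_k(\bz_i)}k .
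\]
\end{lem}

\begin{proof}
The line bundle defining $Z_b$ is $\cO_\cC(-\mathsf p_1-\dots-\mathsf p_b)$, where $\mathsf p_i$ is the point of order $a_i$. Degenerate the base to a comb, with $\mathsf p_i$ on the $i$-th tooth. Then $Z_b$ degenerates equivariantly to the union of $\bbP^1\times\bbC$ and toric surfaces $S_{a_1},\dots,S_{a_b}$, each glued along a fibre $D\simeq\bbC$. The rays of $S_a$ are $(-1,0)$, which corresponds to $D$, and $(j,1)$ for $0\leq j\leq a$. So $S_a$ is obtained from $\bbC^2$ by blowing up $a$ infinitely near points of a line, and $D$ is the strict transform of that line.

We apply the degeneration formula \cite{Li}, in its equivariant residue form \cite{BP}. The diagonal class of $D$ is $1\otimes1$. A moduli space of connected genus zero maps to $(S_a,D)$ with $\ell\geq1$ contact points is proper, because the image lies in the exceptional locus. Its virtual dimension is $\ell-1$. The integral of $1$ over it therefore vanishes unless $\ell=1$, and in that case it is an ordinary relative invariant.

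To compute this invariant, move the $a$ blown-up points apart along the line. The moduli spaces remain proper in this family. The exceptional locus becomes $a$ disjoint $(-1)$-curves. Their classes are $D_0+D_{i1}+\dots+D_{i,j-1}$ for $1\leq j\leq a$, where $D_0$ now denotes the zero section of the tooth. The $k$-fold covers of such a curve with full contact contribute $(-1)^{k-1}/k^2$ \cite[Prop.~5.2]{GPS}. Including the gluing factor $k$, a contact point of order $k$ on the $i$-th tooth has weight $(-1)^{k-1}p_k(\bz_i)/k$.

Every component on a tooth has a single contact point, so the curve in $\bbP^1\times\bbC$ is connected. Its contribution is the degree of the virtual class of genus zero relative maps to $\bbP^1$. After division by the symmetry factors of the degeneration formula, this is the Hurwitz number. The signs cancel, since $\sum(k-1)=2n-2$ by Riemann--Hurwitz.
\end{proof}

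Now consider
\[
\Omega_b=\sum_\sigma Q_0^{|\sigma|}\bigg(\frac{|\sigma|!\,u^{|\sigma|}}{\dim\sigma}\bigg)^{b-2}\prod_{i=1}^bs_\sigma(\bz_i\bu).
\]
By Frobenius' formula, $\log\Omega_b$ is a sum over connected covers with $b$ prescribed branch points. A cover of degree $n$ and genus $h$ has weight
\[
Q_0^n\,u^{n(b-2)}\prod_{i}\prod_{k\in\nu^i}\frac{p_k(\bz_i)}{2\sinh(ku/2)}
=Q_0^n\,u^{2h-2}\big(1+O(u^2)\big)\prod_{i}\prod_{k\in\nu^i}\frac{p_k(\bz_i)}{k}.
\]
By Lemma~\ref{lem:hur}, $N_\beta(b)$ is therefore the coefficient of $u^{-2}Q^\beta$ in $\log\Omega_b$, for $b\geq r$ and $n_0\geq1$.

The term of $\Omega_b$ indexed by $\sigma$ is the corresponding term of $\Omega$ multiplied by
\[
\big(|\sigma|!\,u^{|\sigma|}s_\sigma(\bu)/\dim\sigma\big)^{b-2}=\big(1+O(u)\big)^{b-2}.
\]
So each coefficient of $\log\Omega_b$ is a polynomial in $b$, whose value at $b=2$ is the corresponding coefficient of $\log\Omega$. By Lemma~\ref{lem:poly} we may set $b=2$, and \eqref{eq:main} follows. \qed

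\subsection{Reduction to resonant classes}\label{sec:res}
Let $H$ be any Frobenius algebra, and put $\langle\cdot,\cdot\rangle=-g^{-1}$. Call a non-zero linear form $\beta$ with $\beta(\one)=0$ \emph{resonant} if $\ker\beta$ is a subalgebra. By a \emph{derivation} at a character $\rho$ we mean a linear form $\delta$ with $\delta(A\cup B)=\rho(A)\delta(B)+\delta(A)\rho(B)$.

\begin{lem}\label{lem:rec}
\begin{enumerate}
\item Let \eqref{eq:general} be a formal solution of the WDVV equations. Suppose that its exponents are non-zero and annihilate $\one$, and that a form is a sum of two exponents in only finitely many ways. Then for $\beta\neq0$ and $A,B\in\ker\beta$,
\begin{equation}\label{eq:rec}
\beta(A\cup B)\,N_\beta=\frac12\sum_{\beta'+\beta''=\beta}\langle\beta',\beta''\rangle\,\beta'(A)\,\beta'(B)\,N_{\beta'}N_{\beta''}.
\end{equation}
\item A resonant form is either a derivation or a multiple of the difference of two characters.
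\item For $H=H^*(Z^{\mathsf T})$, a resonant form with $\beta(\sff)\neq0$ is a multiple of $\alpha_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $V$ with $\beta(V)=1$, and take the coefficient of $Q^\beta$ in the identity $g(A\star B,V\star V)=g(A\star V,B\star V)$. Using $\beta''(B)=-\beta'(B)$, we obtain \eqref{eq:rec} with the factor $\beta''(V)$ inside the sum in place of $\frac12$. Now symmetrise in $\beta'$ and $\beta''$.

(2) The symmetric form $\beta(A\cup B)$ vanishes on a hyperplane, so it has rank at most two. Its kernel is an ideal contained in $\ker\beta$. Since $\beta\neq0$ and $\beta(\one)=0$, the quotient by this ideal has dimension exactly two. It is $\bbC\times\bbC$ or $\bbC[\varepsilon]/(\varepsilon^2)$, which gives the two alternatives.

(3) Every character vanishes on the nilpotent class $\sff$. Up to scale, the only derivation is integration over $D_0$.
\end{proof}

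\subsubsection{Convergence in Theorem~\ref{thm:prep}}
Let $|\beta|=\sum_vn_v$ and $M_\beta=|\beta|^3|N_\beta|$. If $\langle\beta,\beta\rangle>0$, then \eqref{eq:main} gives $|N_\beta|\leq1$.

The real vectors $\beta$ with $n_v\geq0$, $|\beta|=1$ and $\langle\beta,\beta\rangle\leq0$ form a compact set. It contains no resonant vector, by Lemma~\ref{lem:rec}(3) and because the span of the legs is positive definite. Fix a norm on $H$. There is then a constant $c>0$ such that each $\beta\in\Lambda^+$ with $\langle\beta,\beta\rangle\leq0$ has unit vectors $A,B\in\ker\beta$ with $|\beta(A\cup B)|\geq c|\beta|$.

In \eqref{eq:rec} we have $|\beta'(A)|=|\beta''(A)|$, so this number is $O(|\beta'||\beta''|/|\beta|)$. The same holds for $B$. Hence $M_\beta\leq K\sum M_{\beta'}M_{\beta''}$ for a constant $K$. The series $M(s)=\sum_\beta M_\beta s^{|\beta|}$ therefore satisfies, coefficient by coefficient,
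\[
M(s)\leq\sum_{\beta\in\Lambda^+}|\beta|^3s^{|\beta|}+KM(s)^2 .
\]
It is dominated by the analytic solution of the corresponding quadratic equation which vanishes at $s=0$. This completes the proof of Theorem~\ref{thm:prep}. \qed

\begin{example}[Affine types]\label{ex:affine}
Let $\chi=0$ and let $a_1$ be the largest $a_i$. Let $\delta$ be the primitive imaginary root and $h$ the Coxeter number of the underlying finite root system. Take $A=\Delta_{11}-\sff/a_1$ and $B=\Delta_{12}-\sff/a_1$. These lie in $\ker\delta$, with $\delta(A\cup B)=1$ and $g(A,B)=1/a_1$. Only multiples of real roots contribute to \eqref{eq:rec} for $\beta=k\delta$. The sum of $\gamma(A)\gamma(B)$ over the finite roots $\gamma$ is $-2h\,g(A,B)$. We find $N_{k\delta}=(2h/a_1)\sum_{d|k}d^{-3}$, and so
\[
F_{\rm GW}=\frac16\int_Zx^3+\sum_{\beta\in\RR^+\ \mathrm{real}}\Li_3(Q^\beta)+\frac{2h}{a_1}\sum_{k\geq1}\Li_3(Q^{k\delta}).
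\]
The coefficient $2h/a_1$ is $6$, $8$, $9$, $10$ for $\widetilde{\mathrm D}_4$, $\widetilde{\mathrm E}_6$, $\widetilde{\mathrm E}_7$, $\widetilde{\mathrm E}_8$. These are the known Euler characteristics of the affine del~Pezzo surfaces $X_\delta$, which gives an independent check of \eqref{eq:main}.
\end{example}

\subsection{Dubrovin duality}\label{sec:dual}
We prove Theorem~\ref{thm:dual} in four steps. Let $\cA$ be the ring generated by the $\re^{\pm x_v}$ and the $(\xi_{ij}-\xi_{im})^{-1}$ with $j\neq m$.

\subsubsection{The limit $q=0$}
First make the uncorrected substitution
\begin{equation}\label{eq:sub0}
t_\infty=x_\infty,\qquad\lambda_i(\xi)=\prod_j(\xi+\xi_{ij}).
\end{equation}
It is \'etale over $\cA$, and it gives $t_0=\re^{x_0}$. By \eqref{eq:one}, it takes $E$ to $\one$.

\begin{lem}\label{lem:q0}
Under \eqref{eq:sub0}, the structures $\cM_{\rm orb}^\flat$ and $\cM_{\rm GW}$ agree modulo $q$.
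\end{lem}

\begin{proof}
Put $\epsilon_{ij}=\rd\log\xi_{ij}$, so that $\sum_j\epsilon_{ij}=\rd x_0$. In both products on one-forms, $\rd x_\infty$ is the unit. We claim that modulo $q$ both satisfy
\begin{equation}\label{eq:rules}
\rd x_0\cdot\epsilon_{ij}=0,\qquad\epsilon_{ij}\cdot\epsilon_{i'm}=0\ \ (i\neq i'),\qquad
\epsilon_{ij}\cdot\epsilon_{im}=\frac{\xi_{im}\epsilon_{im}-\xi_{ij}\epsilon_{ij}}{\xi_{im}-\xi_{ij}}\ \ (j<m).
\end{equation}
These rules determine the product, and then \eqref{eq:ginv} determines the metric. In particular the form \eqref{eq:ginv} is non-degenerate modulo $q$, so $E$ is invertible over $\cA[[q]]$.

For $Z$, the first two rules follow from \eqref{eq:cup} and \eqref{eq:beta}. Only one root with $n_0=0$ pairs non-trivially with both $\Delta_{ij}$ and $\Delta_{im}$, namely $\epsilon_{ij}-\epsilon_{im}$. Hence
\[
\epsilon_{ij}\cdot\epsilon_{im}=\epsilon_{im}-\frac{\xi_{ij}}{\xi_{im}-\xi_{ij}}(\epsilon_{ij}-\epsilon_{im}),
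\]
which is the third rule.

For $\cC$, the first two rules follow from \eqref{eq:Forb}, which also reduces the third to the case $\ba=(a)$. In that case let $-\xi_j$ be a zero of $\lambda$, and put $\psi_j=\xi/(\xi+\xi_j)$. Pair $\psi_j$ with $X\lambda$ by \eqref{eq:MT}. Apart from the critical points, the integrand has a pole only at $-\xi_j$. The residue theorem gives the value $X\log\xi_j$, so $\psi_j$ is $\eta$-dual to $\rd\log\xi_j$. The third rule is now the limit $q\to0$ of the identity $(\xi_m-\xi_j)\psi_j\psi_m=\xi_m\psi_m-\xi_j\psi_j$.
\end{proof}

Under \eqref{eq:sub0} the field $e$ shifts the constant term of each $\lambda_i$. Therefore
\begin{equation}\label{eq:e0}
\re^{x_0}\,e(\log\xi_{ij})=\prod_{m\neq j}\Big(1-\frac{\xi_{ij}}{\xi_{im}}\Big)^{-1}.
\end{equation}
This is a power series in $Q_{i1},\dots,Q_{i,a_i-1}$ with constant term $\delta_{j1}$.

\subsubsection{Flat coordinates}
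By Lemma~\ref{lem:q0}, the Christoffel symbols of $\nabla^\flat$ in the coordinates \eqref{eq:sub0} lie in $q\cA[[q]]$. Since $\de_{x_\infty}=q\de_q$, the equation $\nabla^\flat_{\de_{x_\infty}}\omega=0$ has a unique solution with $\omega\equiv\rd x_v$ modulo $q$. The curvature vanishes, so the same uniqueness shows that $\omega$ is flat in all directions. It is then closed, and equals the differential of a unique element of $x_v+q\cA[[q]]$. The form $\rd t_\infty=g(E,\cdot)$ is already flat.

From now on $x_v$ denotes the corrected coordinate. In the new coordinates the metric and the unit of $\cM^\flat_{\rm orb}$ are constant, so they coincide with those of $\cM_{\rm GW}$. The structure constants lie in $\cA[[q]]$ and are invariant under the unit. Expand them in the region $|\xi_{i1}|\ll\dots\ll|\xi_{ia_i}|$. We obtain a prepotential $F^\flat$ of the form \eqref{eq:general}, with coefficients $N^\flat_\beta$ indexed by $\beta\in\Lambda\otimes\bbQ$. Here $n_0$ is the exponent of $q$. The cubic term and the terms with $n_0=0$ are those of $F_{\rm GW}$. For each $n_0\geq1$, the support lies in finitely many translates of $\sum\mathbb Z_{\geq0}\,\alpha_{ij}$.

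We may thus argue by induction on $(n_0,\sum_vn_v)$ in lexicographic order. Lemma~\ref{lem:rec} gives two conclusions.
\begin{itemize}
\item The support of $F^\flat$ lies in $\Lambda^+$. Indeed, for a minimal counterexample the right side of \eqref{eq:rec} vanishes. The counterexample is then resonant, hence equal to some $n\alpha_0$, which is absurd.
\item A solution with this cubic term and these terms with $n_0=0$ is determined by the series
\[
f(Q_0)=\sum_{n\geq1}n^3N^\flat_{n\alpha_0}Q_0^n .
\]
\end{itemize}

\subsubsection{The central root}
Put $\phi_v=\re^{x_0}e(x_v)$ and $\theta=\de_{x_\infty}$, which acts on functions of $Q$ as $Q_0\de_{Q_0}$. In the dual product we have $\sff\star\sff=\sum_\beta n_0^2N^\flat_\beta Q^\beta\beta^\vee$, which is divisible by $Q_0$. Equation \eqref{eq:Q} with $X=Y=\sff$ reads
\[
\theta^2\phi_v=-\re^{x_0}\,(\sff\star\sff)\big(\re^{-x_0}\phi_v\big).
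\]
It determines $\phi_v$ recursively from its value at $q=0$. By \eqref{eq:e0}, it follows that $\phi_v\in\bbC[[Q]]$, with constant term $\delta_{v0}$.

Now set all $Q_{ij}$ to zero. Then $\sff\star\sff=f\,\de_{x_0}$, and since $\de_{x_0}Q_0=-2Q_0$ the equation becomes
\begin{equation}\label{eq:ode1}
\theta^2\phi_v=f\,(1+2\theta)\phi_v .
\end{equation}
Hence $\phi_v=0$ on this locus for $v\neq0$. Also $e(x_\infty)=0$, so $e=\re^{-x_0}\phi_0D_0$ there. Equation \eqref{eq:K} with $X=Y=\sff$ gives
\begin{equation}\label{eq:ode2}
\theta\phi_0=f\phi_0 ,
\end{equation}
because $g(D_0,\sff)=1$ and $g(D_0,D_0)=-2$. Eliminating $\phi_0$ from \eqref{eq:ode1} and \eqref{eq:ode2}, we get $\theta f=f+f^2$. Therefore
\[
f=\frac{\kappa Q_0}{1-\kappa Q_0}
\]
for a constant $\kappa$. The series obtained from $F_{\rm GW}$ by replacing $Q_0$ with $\kappa Q_0$ in its quantum part is a WDVV solution with the same $f$. So it equals $F^\flat$.

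\subsubsection{Normalisation and convergence}
Modulo $q$ we have $\sff=P$, $P\circ P=0$ and $E\circ P=t_0P$. Hence, modulo $q^2$,
\[
\theta^3F^\flat\equiv\eta(P\circ P,E^{-2}\circ P)\equiv qF_1/t_0^2 .
\]
On the other hand, by \eqref{eq:Omega} the part of $F^\flat$ with $n_0=1$ is
\[
\kappa\,Q_0\prod_ip_1(\bz_i)\equiv\kappa\,q\,t_0^{-2}\prod_ic_{i1}.
\]
So $F_1=\kappa\prod_ic_{i1}$. Comparing coefficients of $\prod_{a_i>1}t_{i1}$ gives $\kappa=1$, and thus $F^\flat=F_{\rm GW}$.

Finally, \eqref{eq:LC} gives $XYt_v=d_v\,(X\star Y)t_v$ for $\nabla^\flat$-flat $X$ and $Y$. With $X=\sff$, this is a linear differential system in $Q_0$ for the first derivatives of $t_v$. Its coefficients are holomorphic by Theorem~\ref{thm:prep}, and it has a simple pole at $Q_0=0$ with nilpotent residue. Its formal solutions therefore converge, locally uniformly in the other variables. So the change of variables is analytic, and it is locally invertible for small $q$. The field $e$ is then analytic, and so is $\circ$, because $e\star(X\circ Y)=X\star Y$. This proves Theorem~\ref{thm:dual}. \qed

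\subsection{Landau--Ginzburg mirror symmetry}\label{sec:LG}
Fix a leg $i$, and write $a=a_i$, $W=W_i$ and $y=\log z$. Vectors in $H$ act on functions of $(x,y)$ at fixed $y$.

\begin{lem}\label{lem:open}
For $X,Y\in H$ there is a series $K_{XY}(x,y)$ such that
\begin{equation}\label{eq:open}
XW\cdot YW=(X\star Y)W+K_{XY}\,\de_yW,\qquad \de_yK_{XY}=XYW .
\end{equation}
\end{lem}

\begin{proof}
We lengthen the leg by $L\geq1$ vertices, let the new variables coincide, and then set $L=0$.

In the cohomology of the surface with $a_i$ replaced by $a+L$, put $\Delta_*=\sum_{j>a}\Delta_{ij}$. Let $\widetilde H$ be spanned by $\one$, by $\Delta_*$, and by the classes $\Delta$ with old indices. On this subspace $z_{i,a+1},\dots,z_{i,a+L}$ have a common value $z$. We use the coordinates $x_0$, $y=\log z$, and $\log Q_v$ for old vertices $v$. Then $\Delta_*=\de_y$ and $\widetilde H/\bbC\Delta_*=H$. By \eqref{eq:cup}, $\widetilde H$ is a subalgebra for $\cup$, and its structure does not depend on $L$. Moreover
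\[
X\cup\Delta_*=X\Big(x_0+\sum_{j\leq a}\log\frac{z_{ij}}z\Big)\,\Delta_*\qquad(X\in\widetilde H).
\]

Modulo any power of $Q_0$, the quantum product is rational in the $z_{ij}$. Its poles along $\widetilde H$ come from the roots that vanish on $\widetilde H$, and these roots do not contribute when one factor lies in $\widetilde H$. The remaining part of the quantum potential is symmetric in the $L$ new variables. By Theorem~\ref{thm:prep}, its restriction to $\widetilde H$ is
\[
G_L=G_0+LG+O(L^2),\qquad G=\sum_{j\leq a}\Li_3\Big(\frac z{z_{ij}}\Big)+\sum_{k\geq1}z^k\frac{\de\Phi}{\de p_{ik}},
\]
where $G_0$ is the quantum part of $F_{\rm GW}$. By \eqref{eq:beta} and the symmetry, the quantum product restricts to the following associative product on $\widetilde H$:
\[
X\,\widetilde\star\,Y=X\cup Y+\Big[\big(\one+(r-2)\sff\big)\de_\sff-\sum_{\rm old}\Delta\,\de_\Delta-\frac1L\Delta_*\de_y\Big]XYG_L .
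\]
Each coefficient in $Q_0$ is a polynomial in $L$, since $G_0$ does not depend on $y$. So associativity persists at $L=0$.

At $L=0$ we have $X\,\widetilde\star\,\Delta_*=(XW)\Delta_*$, because
\[
W=x_0+\sum_{j\leq a}\log\frac{z_{ij}}z-\de_y^2G+\mathrm{const}.
\]
Associativity gives $(X\,\widetilde\star\,Y)W=XW\cdot YW$. For $X,Y\in H$, lifted at fixed $y$, we have $X\,\widetilde\star\,Y=X\star Y+K_{XY}\de_y$, where $K_{XY}+\de_yXYG$ is independent of $y$. Both equations in \eqref{eq:open} follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LG}]
Let $w$ be the critical value at a point of $\mathrm{Crit}$. By \eqref{eq:open}, $\rd w$ is a character of the quantum algebra. We first compute its limit, using Section~\ref{sec:W}.

At a point of the first kind, $\rd w$ tends as $Q\to0$ to
\[
\rd x_0-\sum_{m\leq j}m\,\alpha_{im}=(j+1)\,\rd x_{ij}-j\,\rd x_{i,j+1}.
\]
This is restriction to $o_{ij}$. Both $g^{-1}(\rd w,\rd w)$ and $\de_y^2W$ tend to $-j(j+1)$. At a point of the second kind, set all $Q_{ij}$ to zero and put $s=\pm Q_0^{1/2}$. Then $w=x_0+2\log(1-s)$, and
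\[
g^{-1}(\rd w,\rd w)=-\frac{2s}{(1-s)^2}=\de_y^2W .
\]
The $l+1$ characters are thus distinct. So $\cM_{\rm GW}$ is semisimple, and the critical values are canonical coordinates. In particular $g$ is diagonal in these coordinates. It remains to prove that $g(\de_w,\de_w)=\tau^2$, where $\tau^{-2}$ is the value of $\de_y^2W$ at the critical point.

Near that point, solve for $y$ as a Puiseux series in $W-w$:
\[
y(x,W)=y_0+\tau\sqrt{2(W-w)}+\cdots .
\]
Implicit differentiation and \eqref{eq:open} give, at fixed $W$,
\[
XYy=\frac1{\de_yW}\Big[\de_y\Big(\frac{XW\,YW}{\de_yW}\Big)-XYW\Big]=-\de_W\big((X\star Y)y\big).
\]
Hence the Hessian of $y$ vanishes on $(\de_w,\de_{w'})$ for every other canonical coordinate $w'$. Its coefficient of $(W-w)^{-1/2}$ gives
\[
\de_{w'}\log\tau=\tfrac12\,\de_{w'}\log g(\de_w,\de_w).
\]
The ratio $\tau^2/g(\de_w,\de_w)$ is therefore annihilated by all $\de_{w'}$ with $w'\neq w$. It depends only on $Q$, so it is also annihilated by the unit. Thus it is constant, and the limits above show that it equals $1$.
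\end{proof}

\begin{example}[Type $\mathrm D_l$]
Let $\ba=(l-2,2,2)$, and put $A=Q_{21}$, $B=Q_{31}$ and $R=Q_0^2AB$. The roots with $n_0=1$ and $n_0=2$ give
\[
\Phi=\sum_{k\geq1}\frac1{k^3}\Big[Q_0^k(1+A^k)(1+B^k)\,p_{1k}+\tfrac12R^k\big(p_{1k}^2-p_{1,2k}\big)\Big].
\]
Therefore
\[
\re^{W_1}=\frac{\re^{x_0}}{(1-Rz^2)^2}\prod_{j=1}^{l-2}\Big(1-\frac{z_{1j}}z\Big)(1-Rz_{1j}z)\prod_{c\in\{1,A,B,AB\}}(1-cQ_0z).
\]
In the variable $R^{1/2}z$, this is the type $\mathrm D_l$ Toda superpotential of \cite{BMS}.
\end{example}

\subsection{The converse}\label{sec:conv}
We prove Theorem~\ref{thm:conv}. The duality hypothesis is used only in the following lemma.

\begin{lem}\label{lem:der}
The algebra $H$ has a non-zero derivation.
\end{lem}

\begin{proof}
Consider the vector fields $e$ that satisfy \eqref{eq:K}, \eqref{eq:Q} and $\nabla^\flat_\one e=-e$. They form a non-zero vector space. By \eqref{eq:Q}, the differentials of their components are flat sections of a connection with logarithmic poles along the divisors $Q_v=0$. So the space is finite-dimensional, and its elements continue analytically over the punctured polydisc with moderate growth.

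The commuting monodromies around $Q_v=0$ have a common eigenvector in this space. It is the exponential of a linear form times a power series in $Q$. Let $\re^{-\rho(x)}V$, with $V\neq0$, be a term of it whose exponent is minimal for the order defined by $\Lambda^+$. Then $\rho(\one)=1$. The corresponding terms of \eqref{eq:Q} and \eqref{eq:K} read
\[
\rho(X)\rho(Y)=\rho(X\cup Y),\qquad\rho(X)\,g(V,Y)+g(V,X)\,\rho(Y)=g(V,X\cup Y).
\]
So $g(V,\cdot)$ is a non-zero derivation at the character $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Each $\alpha_v$ is indecomposable in $\Lambda^+$ and has $N_{\alpha_v}\neq0$. By Lemma~\ref{lem:rec} it is resonant. Hence $H^*$ is spanned by characters and derivations, and the nilradical of $H$ has square zero. Since $H$ is Frobenius, its local factors are $\bbC$ or $\bbC[\varepsilon]/(\varepsilon^2)$. We call the corresponding characters \emph{simple} and \emph{double}. By Lemma~\ref{lem:der}, there is a double character.

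The $\alpha_v$ are a basis of the annihilator of $\one$. So they consist of one derivation at each double character, together with forms $c\,(\rho-\rho')$ which are the edges of a tree on the set of characters. Forms that belong to different local factors are orthogonal. A simple character has $\langle\rho,\rho\rangle\neq0$. A double character has $\langle\rho,\rho\rangle=0$, and it pairs non-trivially with its derivation.

Give the edge $c\,(\rho-\rho')$ the weight $c^2\langle\rho,\rho\rangle$ at its end $\rho$. The weights have three properties.
\begin{itemize}
\item The two weights of an edge add up to $2$.
\item A weight is zero exactly at a double character.
\item Two edges that meet at a simple character have non-zero inner product, necessarily $-1$. So their weights there have product $1$. If three edges meet there, each weight is $\pm1$.
\end{itemize}
Follow any path in the tree starting from a double character. By induction, the $j$-th edge has weight $(j-1)/j$ at its near end and $(j+1)/j$ at its far end. As $(j+1)/j\notin\{0,\pm1\}$, the far end is simple and has valency at most two.

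Thus there is only one double character, and the tree is a union of paths issuing from it. In $\Gamma$, consecutive edges of a path are adjacent, and the derivation is adjacent to the first edge of each path. All other inner products between distinct $\alpha_v$ vanish. Hence $\Gamma$ is star-shaped.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A.~Brini and J.~Ma, \emph{Integral and higher-genus quantum McKay correspondence in type D}, arXiv:2610.22359.

\bibitem{BMS} A.~Brini, J.~Ma and I.~A.~B.~Strachan, \emph{Dubrovin duality and mirror symmetry for ADE resolutions}, arXiv:2501.05753.

\bibitem{BvG} A.~Brini and K.~van Gemst, \emph{Mirror symmetry for extended affine Weyl groups}, J.~\'Ec. polytech. Math. 9 (2022).

\bibitem{BG} J.~Bryan and A.~Gholampour, \emph{Root systems and the quantum cohomology of ADE resolutions}, Algebra Number Theory 2 (2008).

\bibitem{BP} J.~Bryan and R.~Pandharipande, \emph{The local Gromov--Witten theory of curves}, J.~Amer. Math. Soc. 21 (2008).

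\bibitem{CDDP} W.-y.~Chuang, D.-E.~Diaconescu, R.~Donagi and T.~Pantev, \emph{Parabolic refined invariants and Macdonald polynomials}, Comm. Math. Phys. 335 (2015).

\bibitem{CB} W.~Crawley-Boevey, \emph{Indecomposable parabolic bundles and the existence of matrices in prescribed conjugacy class closures with product equal to the identity}, Publ. Math. IH\'ES 100 (2004).

\bibitem{CBS} W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. 201 (2006).

\bibitem{Dub} B.~Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser.~2, 212 (2004).

\bibitem{DZ} B.~Dubrovin and Y.~Zhang, \emph{Extended affine Weyl groups and Frobenius manifolds}, Compositio Math. 111 (1998).

\bibitem{FL} B.~Fang and Z.~Lan, \emph{All-genus mirror symmetry for the type-$D$ minimal resolution Calabi--Yau threefold}, arXiv:2611.11300.

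\bibitem{FV} M.~V.~Feigin and A.~P.~Veselov, \emph{Logarithmic Frobenius structures and Coxeter discriminants}, Adv. Math. 212 (2007).

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math.~J. 153 (2010).

\bibitem{HLRV} T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas, \emph{Arithmetic harmonic analysis on character and quiver varieties}, Duke Math.~J. 160 (2011).

\bibitem{IMM} H.~Iritani, E.~Mann and T.~Mignon, \emph{Quantum Serre theorem as a duality between quantum $D$-modules}, Int. Math. Res. Not. (2016).

\bibitem{IST} Y.~Ishibashi, Y.~Shiraishi and A.~Takahashi, \emph{A uniqueness theorem for Frobenius manifolds and Gromov--Witten theory for orbifold projective lines}, J.~Reine Angew. Math. 702 (2015).

\bibitem{KS} M.~Krawitz and Y.~Shen, \emph{Landau--Ginzburg/Calabi--Yau correspondence of all genera for elliptic orbifold $\bbP^1$}, arXiv:1106.6270.

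\bibitem{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J.~Differential Geom. 60 (2002).

\bibitem{Ma} J.~Ma, \emph{On orbifold quantum cohomology of foldings of ADE resolutions}, arXiv:2607.11766.

\bibitem{Mau} D.~Maulik, \emph{Gromov--Witten theory of $A_n$-resolutions}, Geom. Topol. 13 (2009).

\bibitem{MT} T.~Milanov and H.-H.~Tseng, \emph{The spaces of Laurent polynomials, Gromov--Witten theory of $\bbP^1$-orbifolds, and integrable hierarchies}, J.~Reine Angew. Math. 622 (2008).

\bibitem{PS} A.~Proserpio and I.~A.~B.~Strachan, \emph{Open WDVV equations and $\vee$-systems}, arXiv:2604.14077.

\bibitem{Rossi} P.~Rossi, \emph{Gromov--Witten theory of orbicurves, the space of tri-polynomials and symplectic field theory of Seifert fibrations}, Math. Ann. 348 (2010).

\bibitem{SaT} I.~Satake and A.~Takahashi, \emph{Gromov--Witten invariants for mirror orbifolds of simple elliptic singularities}, Ann. Inst. Fourier 61 (2011).

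\bibitem{ShT} Y.~Shiraishi and A.~Takahashi, \emph{On the Frobenius manifolds for cusp singularities}, Adv. Math. 273 (2015).

\bibitem{Str} I.~A.~B.~Strachan, \emph{Weyl groups and elliptic solutions of the WDVV equations}, Adv. Math. 224 (2010).

\end{thebibliography}

\end{document}
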